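\documentclass[12pt,reqno]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem{propn}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\vf}{\varphi}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\SE}{\mathsf{E}}
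\newcommand{\bde}{\boldsymbol{\delta}}
\newcommand{\bsi}{\boldsymbol{\sigma}}

\begin{document}
\title{Mathieu Opers of Higher Rank and the Toda Chain:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Abstract}
\begin{quote}{\small
Baerman, Ravazzini and Teschner solved the Riemann-Hilbert problem for higher-rank
Mathieu opers by means of one non-linear integral equation. They identified the generating
function of these opers with the Yang-Yang function of the closed Toda chain, and the Toda
eigenstates with the opers whose connection matrix is scalar. We give a short proof of these
results. The Cayley-Hamilton theorem produces the canonical bases and shows that the connection
matrix is a polynomial in the monodromy. Liouville's theorem produces the oper from the
integral equation. The eigenvalues of the connection matrix are then read off from the growth
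of a Floquet solution. The proof needs no Borel summation, Hill determinants or Meijer
$G$-functions, and it allows coinciding monodromy eigenvalues.}
\end{quote}

\tableofcontents

\section{Introduction}

This paper concerns the differential equation obtained from the Baxter equation of the closed
Toda chain by Fourier transformation. It defines an oper on $\mathbb{P}^1\setminus\{0,\infty\}$
with two irregular singularities of slope $1/N$. Our aim is a simpler proof of the description
of its monodromy data found by Baerman, Ravazzini and Teschner \cite{BRT}.

\subsection{Opers and the Closed Toda Chain}

There are three main results in \cite{BRT}. First, the Stokes data of the oper depend only on the
eigenvalues of its monodromy, and an oper with prescribed eigenvalues can be built from a
solution of the integral equation of \cite{NS,KT}. Second, the generating function of the opers
is the Yang-Yang function of the Toda chain, as predicted by \cite{NS,NRS}. Third, the eigenstates
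of the chain correspond to the opers whose connection matrix is a multiple of the identity. The
last statement is a real variant of the analytic Langlands correspondence \cite{EFK}. We collect
the three results in a single theorem in Section~\ref{sec:opers}.

\subsection{Outline of the Argument}

The proof in \cite{BRT} constructs the canonical bases by Borel summation and takes two entire
solutions of the Baxter equation from \cite{KT}. It links the two through contour integrals, whose
asymptotics are found from infinite expansions in Meijer $G$-functions. We replace these steps by
three observations.
\begin{enumerate}
\item The most rapidly decaying solution at either puncture is a cyclic vector for the monodromy
$M$. Truncations of its Cayley-Hamilton relation are the canonical bases. The connection matrix
is therefore a polynomial in $M$.
\item The integral equation says that three explicit holomorphic functions, defined on a strip and
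on the two adjacent half-planes, agree on the common boundaries. They glue to the polynomial that
defines the oper, and the three pieces are exactly the recursion relations of a Floquet series.
\item An eigenvalue of the connection matrix is the ratio of the amplitudes with which one Floquet
solution \emph{grows} at the two punctures. Stirling's formula gives these amplitudes.
\end{enumerate}
Apart from textbook analysis we quote one result, the characterization of the Toda spectrum by
the Baxter equation. It is also the starting point of \cite{BRT}, and we use it only for the statement
about eigenstates.

\subsection{Relation to Earlier Work}

The theorem is due to \cite{BRT}, as is the idea of using values of Baxter functions as Floquet
coefficients. The functions $Q^\pm$, the factorization \eqref{eq:factor} and the formula
\eqref{eq:newton} come from \cite{KT}, where the polynomial is obtained instead from a quantum
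Wronskian after meromorphic continuation. Section~\ref{sec:YY} condenses \cite[Appendix A]{BRT}.
The later paper \cite{BGR} applies the results of \cite{BRT} to other boundary conditions, and
\cite{BBRT} carries the method over to Heun's equation, using continued fractions for ratios like
our $m_\pm$.

Bases of rotated subdominant solutions go back to Sibuya \cite{Sib}. They are used for equations of
order $N$ in \cite{DDT,BRT,BGR}. That a characteristic polynomial determines Stokes multipliers of
this type is known from \cite{DM,GH,HJ}. Reading connection coefficients from large-order
coefficients of a series is the method of \cite{SS,LN}. The Fourier transform of Section~\ref{sec:ALC}
appears in one direction in \cite[Proposition 6]{BRT}, and for other boundary conditions in
\cite{BGR}. The integral identity in Lemma~\ref{lem:real} is of the kind studied by Smirnov \cite{Sm}.
What we contribute is the shorter route to the theorem.

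\subsection{Summary of Contents}

Section~\ref{sec:toda} fixes the notation for the Toda chain, and Section~\ref{sec:opers} states the
theorem. Section~\ref{sec:canonical} constructs the canonical bases. Section~\ref{sec:floquet} treats
the Riemann-Hilbert problem and the generating function, and Section~\ref{sec:ALC} the eigenstates.
The appendix proves three routine estimates.

\section{Background on the Closed Toda Chain}\label{sec:toda}

Throughout, $N\geq2$ and $\hbar=1$. The general case follows by measuring $\la$, $\de_k$, $\La$ and
$\CY$ in units of $\hbar$. We take $\La\in\BC^\times$ with a fixed logarithm and put $\rho=\La^{2N}$.

\subsection{Baxter Equation and Spectrum}

For $\La>0$ the closed Toda chain has the Hamiltonian
$\sum_{j=1}^N(p_j^2/2+\La^2e^{x_j-x_{j+1}})$, where $x_{N+1}=x_1$. On a joint eigenstate of the
conserved charges with total momentum zero, the transfer matrix has an eigenvalue of the form
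\begin{equation}\label{eq:t}
t(\la)=\la^N+E_2\la^{N-2}+\dots+E_N=\prod_{k=1}^N(\la-\tau_k)\,.
\end{equation}
We call $q$ \emph{admissible} for $t$ if it is a non-zero entire solution of the Baxter equation
\begin{equation}\label{eq:baxter}
t(\la)q(\la)=\La^N\big(\ii^Nq(\la+\ii)+\ii^{-N}q(\la-\ii)\big)
\end{equation}
which satisfies, uniformly in every horizontal strip of finite width,
\begin{equation}\label{eq:decay}
q(\la)=O\big(e^{-N\pi|\Re\la|/2}\,|\la|^{N|\Im\la|-N/2}\big)\,,\qquad|\Re\la|\to\infty\,.
\end{equation}
The following result of the separation of variables is due to \cite{Gu,PG,KL,An}; see
\cite[Section 2.2]{KT}.\footnote{There the bound is stated for $|\Im\la|\le1/2$. The functions $q$
belonging to eigenstates are Gutzwiller's solutions, which obey it in every strip of finite width by
\cite[Proposition 1]{KT}.}
\begin{quote}
(SoV) {\it For $\La>0$, the eigenstates of total momentum zero correspond bijectively to the pairs
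$(t,q)$, where the eigenvalue $t$ is a real polynomial \eqref{eq:t} and $q$ is admissible for $t$.
States and functions $q$ are taken up to constant factors.}
\end{quote}

\subsection{Integral Equation and Yang-Yang Function}

Given $\bde\in\BC^N$ with $|\Im\de_k|<1/2$ for all $k$, let
\[
\vt(\la)=\prod_{k=1}^N(\la-\de_k)\,,\qquad
\Theta(\mu)=\frac{\vt(\mu-\ii/2)\,\vt(\mu+\ii/2)}{\rho}\,,\qquad
K(\mu)=\frac{1}{\pi(1+\mu^2)}\,.
\]
The non-linear integral equation is
\begin{equation}\label{eq:NLIE}
L=\log(1+X)\,,\qquad X=\Theta^{-1}e^{K*L}\,.
\end{equation}
By a solution we mean a bounded continuous function $L$ on $\BR$ with $|\Im L|<\pi$ which satisfies
\eqref{eq:NLIE}. Then $X$ and $L$ are $O(\mu^{-2N})$.

As a function of $L$, the right side of \eqref{eq:NLIE} has the derivative $\frac{X}{1+X}K*$, whose
operator norm for the supremum norm is at most $\sup|X/(1+X)|$. If this number is less than $1$, the
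implicit function theorem places $L$ in a family of solutions holomorphic in $(\bde,\rho)$. This
applies to every solution with $X>0$. It also applies to $L=0$ at $\rho=0$, so that solutions exist
for each $\bde$ when $\La$ is small.

The Yang-Yang function is
\begin{equation}\label{eq:Y}
\CY=-\ii N\log\La\sum_{j}\de_j^2+\sum_{j,k}\varpi(\de_j-\de_k)
-\int_\BR\frac{d\mu}{2\pi\ii}\Big[\frac12L\,(K*L)+\Li_2(-X)\Big]\,,
\end{equation}
where $\varpi'(\la)=\log\Gamma(1+\ii\la)$. For $\pm\Im\la>-1/2$ we also define
\begin{equation}\label{eq:vQ}
v_\pm(\la)=\exp\bigg(\pm\int_\BR\frac{d\mu}{2\pi\ii}\,\frac{L(\mu)}{\mu-\la\mp\ii/2}\bigg)\,,\qquad
Q^\pm(\la)=\frac{\La^{\mp\ii N\la}\,e^{-N\pi\la}\,v_\pm(\la)}{\prod_k\Gamma(1\mp\ii(\la-\de_k))}\,.
\end{equation}
These functions have no zeros in their half-planes.

\section{Opers and Their Monodromy Data}\label{sec:opers}

In the coordinate $x=\log z$, the oper attached to a complex polynomial \eqref{eq:t} is
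\begin{equation}\label{eq:oper}
\CD\psi:=t(-\ii\pa_x)\psi-\La^N\big(\ii^Ne^x+\ii^{-N}e^{-x}\big)\psi=0\,.
\end{equation}
Its solutions are entire and form a space $V$ of dimension $N$. The monodromy
$(M\psi)(x)=\psi(x+2\pi\ii)$ acts on $V$ with eigenvalues $\Sigma_1,\dots,\Sigma_N$. Wronskians are
constant because $\CD$ has no term of order $N-1$, so $\det M=1$. We write
\begin{equation}\label{eq:d}
\prod_{j=1}^N(1-\xi/\Sigma_j)=\sum_{m=0}^Nd_m\xi^m\,,\qquad
d_m=(-1)^me_{N-m}(\Sigma_1,\dots,\Sigma_N)\,,
\end{equation}
with $e_m$ the elementary symmetric polynomials. In particular $d_0=1$ and $d_N=(-1)^N$.

\subsection{Canonical Bases and Connection Matrix}

We label the puncture $z=0$ by $+$ and the puncture $z=\infty$ by $-$. Let
\[
y_\pm=N\La e^{\mp x/N}\,,\qquad
g_0^\pm=(\mp\ii)^{N+1}y_\pm^{-(N-1)/2}e^{-y_\pm}\,,\qquad
g_n^\pm(x)=g_0^\pm(x+2\pi\ii n)\,,
\]
so that $g^\pm_{n+N}=(-1)^{N-1}g^\pm_n$. Rays into a puncture are labelled by
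$\vf=\mp\frac N\pi\arg y_\pm$. The shift $x\to x+2\pi\ii$ increases $\vf$ by $2$, and $\vf=\Im x/\pi$ if
$\La>0$. We write $\psi\sim g$ on an interval $I$ if $\psi/g\to1$ as $|y_\pm|\to\infty$, locally uniformly
in $\vf\in I$.

For $k\in\BZ$, a \emph{canonical basis} consists of solutions $Y^\pm_{k,n}$, $n=0,\dots,N-1$, with
\begin{equation}\label{eq:canonical}
Y^\pm_{k,n}\sim g^\pm_n\quad\text{on}\quad I_k=(-N-k,\,1-k)\,.
\end{equation}
We extend it to $n\in\BZ$ by $Y^\pm_{k,n+N}=(-1)^{N-1}Y^\pm_{k,n}$. These are the sectors and
normalizations of \cite{BRT}. The \emph{connection matrix} is the operator $\SE$ on $V$ with
$\SE Y^-_{0,n}=Y^+_{0,n}$. If $\SE$ acts by $e^{2\pi\ii\eta_j}$ on the eigenvector of $M$ with eigenvalue
$e^{2\pi\ii\si_j}$, a \emph{generating function of opers} is a function $\CS(\bsi,\La)$ with
$\pa\CS/\pa\si_j=2\pi\eta_j$.

\subsection{Statement of the Theorem}

\begin{thm}
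\begin{enumerate}
\item[(a)] Every oper \eqref{eq:oper} has unique canonical bases, and $\SE$ is a polynomial in $M$. At
both punctures the Stokes matrices are given, with $j=k-2n$, by
\begin{equation}\label{eq:stokes}
Y_{k+1,n}=\begin{cases}Y_{k,n}\,,&-N\le j\le0\,,\\ Y_{k,n}+d_jY_{k,n+j}\,,&0<j<N\,.\end{cases}
\end{equation}
\item[(b)] Let $L$ solve \eqref{eq:NLIE}, with $\sum_j\de_j=0$. Define $t=\prod_j(\la-\tau_j)$ by
\begin{equation}\label{eq:newton}
\sum_j\tau_j^k=\sum_j\de_j^k+k\int_\BR\frac{d\mu}{2\pi\ii}
\big[(\mu+\ii/2)^{k-1}-(\mu-\ii/2)^{k-1}\big]L(\mu)\,,\quad k=1,\dots,N\,.
\end{equation}
The monodromy of the corresponding oper has the eigenvalues $\Sigma_j=e^{2\pi\ii\si_j}$, where
$\si_j=\ii\de_j$, counted with multiplicity.
\item[(c)] For this oper, $\SE$ acts on the eigenvector with eigenvalue $\Sigma_j$ by
$\zeta_j=Q^+(\de_j)/Q^-(\de_j)$. In any holomorphic family of solutions of \eqref{eq:NLIE},
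\begin{equation}\label{eq:gradient}
\frac{\pa\CY}{\pa\de_j}=\log\zeta_j\,,\qquad\ii\,\frac{\pa\CY}{\pa\log\rho}=-E_2\,.
\end{equation}
Hence $\CS(\bsi,\La)=\CY(-\ii\bsi,\La)$ is a generating function of opers.
\item[(d)] For $\La>0$, the map sending an eigenstate to its eigenvalue $t$ is a bijection from the
Toda eigenstates of total momentum zero onto the opers for which $\SE$ is a multiple of the identity.
\end{enumerate}
\end{thm}

As in \cite{BRT}, parts (b) and (c) start from a solution of the integral equation, and we do not claim
that one exists for all parameters. If the $\de_j$ are distinct, (a) and (c) solve the connection problem:
\[
\SE=\sum_{j=1}^N\zeta_j\prod_{k\neq j}\frac{M-\Sigma_k}{\Sigma_j-\Sigma_k}\,.
\]
The condition in (d) then reads $\pa\CY/\pa\de_j-\pa\CY/\pa\de_k\in2\pi\ii\BZ$ for all $j,k$.

\section{Canonical Bases From the Cayley-Hamilton Theorem}\label{sec:canonical}

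In this section we prove part (a). The only analytic input is the existence of a subdominant solution.

\begin{lem}\label{lem:chi}
At each puncture there is a solution $\chi^\pm$ with $\chi^\pm\sim g_0^\pm$ on $(-N-1,N+1)$.
\end{lem}
The standard proof by iteration is given in Appendix~\ref{app:chi}.

\subsection{Canonical Bases and Stokes Matrices}

Fix a puncture and omit the sign. The formula
\begin{equation}\label{eq:size}
|g_n|=|y|^{-(N-1)/2}\exp\Big(-|y|\cos\frac{\pi(\vf+2n)}{N}\Big)
\end{equation}
has two consequences.
\begin{enumerate}
\item[(i)] On a ray with $\vf\notin\BZ$, the functions $g_0,\dots,g_{N-1}$ have distinct exponential rates.
Solutions asymptotic to them therefore form a basis, and a linear combination is asymptotic to its
largest term.
\item[(ii)] For $0<m<N$, we have $g_m=o(g_0)$ exactly when $\vf$ lies in $J_m=(-N-m,-m)$ modulo $2N$.
\end{enumerate}
Put $P_j(\xi)=1$ for $j\le1$, and $P_j(\xi)=\sum_{m=0}^{j-1}d_m\xi^m$ for $2\le j\le N$.

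\begin{propn}\label{prop:bases}
The canonical bases exist, are unique, and are given by
\begin{equation}\label{eq:bases}
Y_{k,n}=M^nP_{k-2n}(M)\chi\,,\qquad|k-2n|\le N\,.
\end{equation}
\end{propn}

\begin{proof}
We first show that $P_j(M)\chi\sim g_0$ on $I_j$ for $|j|\le N$. For $j\le1$ this is Lemma~\ref{lem:chi}.
Let $j\geq2$. The Cayley-Hamilton theorem gives two expressions for the same solution,
\[
P_j(M)\chi=\chi+\sum_{0<m<j}d_mM^m\chi=(-1)^{N-1}M^N\chi-\sum_{j\le m<N}d_mM^m\chi\,.
\]
By Lemma~\ref{lem:chi}, $M^m\chi\sim g_m$ for $|\vf+2m|<N+1$. For $0<m<N$ this range contains $J_m$,
so $M^m\chi=o(g_0)$ on $J_m$. The first expression is therefore $\sim g_0$ on $(-N-1,1-j)$. Since
$(-1)^{N-1}g_N=g_0$, the second is $\sim g_0$ on $(-N-j,1-N)$. These two intervals cover $I_j$.

Applying $M^n$ with $j=k-2n$ shows that the right side of \eqref{eq:bases} satisfies
\eqref{eq:canonical}. The admitted values of $n$ cover all residues modulo $N$, so by (i) we obtain a basis.

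Two solutions asymptotic to $g_n$ on $I_k$ differ by $o(g_n)$. By (i), the expansion of their difference
can contain $Y_{k,m}$ only if $g_m=o(g_n)$ on all non-integer rays of $I_k$. By (ii) there is no such $m$,
because $I_k$ has length $N+1$.
\end{proof}

For $0<j=k-2n<N$, formula \eqref{eq:bases} gives $Y_{k+1,n}-Y_{k,n}=d_jM^{n+j}\chi=d_jY_{k,n+j}$. For
$-N\le j\le0$ the difference is zero. This proves \eqref{eq:stokes}.

\subsection{The Connection Matrix as a Function of the Monodromy}

By \eqref{eq:bases}, $\chi^-$ is a cyclic vector for $M$. The eigenspaces of $M$ are thus one-dimensional,
and $\chi^+=f(M)\chi^-$ for some polynomial $f$. The polynomials $P_j$ are the same at both punctures, so
$f(M)Y^-_{k,n}=Y^+_{k,n}$ for all $k$ and $n$. We conclude that
\begin{equation}\label{eq:E}
\SE=f(M)\,,\qquad\text{and}\qquad\SE\text{ is scalar}\iff\chi^+\in\BC\chi^-\,.
\end{equation}
This completes the proof of (a).

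To find the eigenvalues of $\SE$ we use the ray $\vf=-N$. It lies in $I_1$ and in every $J_m$, so that
$g_0$ dominates all other $g_m$ on it. For every $\psi\in V$ the limit
\[
\ell_\pm(\psi)=\lim_{|y_\pm|\to\infty,\ \vf=-N}\psi/g_0^\pm
\]
therefore exists, and equals the coefficient of $Y^\pm_{1,0}$ in the expansion of $\psi$. Since
$\SE Y^-_{1,n}=Y^+_{1,n}$, we have $\ell_+\circ\SE=\ell_-$. For an eigenvector $F$ of $M$ with
$\ell_+(F)\neq0$ this gives
\begin{equation}\label{eq:ratio}
\SE F=\frac{\ell_-(F)}{\ell_+(F)}\,F\,.
\end{equation}

\section{Floquet Solutions and Generating Function}\label{sec:floquet}

We now prove parts (b) and (c). Let $L$ solve \eqref{eq:NLIE}, with $\sum_j\de_j=0$.

\subsection{The Oper From the Integral Equation}

By \eqref{eq:NLIE}, $X$ and $L$ extend holomorphically to a thin strip around $\BR$, where they are still
$O(\mu^{-2N})$. Shifting the contour in \eqref{eq:vQ} extends $v_\pm$ holomorphically and without zeros to
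the closed half-plane $\pm\Im\la\geq-1/2$, and shows that $v_\pm\to1$ at infinity there. For real $\mu$ we have
\begin{equation}\label{eq:factor}
v_+(\mu-\tfrac\ii2)\,v_-(\mu+\tfrac\ii2)=e^{L}=1+X\,,\qquad
v_+(\mu+\tfrac\ii2)\,v_-(\mu-\tfrac\ii2)=e^{K*L}=\Theta X\,.
\end{equation}
The first identity is the residue theorem, and the second is the partial fraction decomposition of $K$.
Define
\[
m_\pm(\la)=\frac{v_\pm(\la\pm\ii)}{\vt(\la\pm\ii)\,v_\pm(\la)}\quad(\pm\Im\la\geq-\tfrac12)\,,\qquad
w(\la)=\frac{\vt(\la)}{v_+(\la)\,v_-(\la)}\quad(|\Im\la|\le\tfrac12)\,.
\]
These functions are holomorphic on the stated domains, and $m_\pm$ has no zeros.

\begin{propn}\label{prop:glue}
The function
\begin{equation}\label{eq:glue}
t(\la)=\begin{cases}
\rho\,m_+(\la)+1/m_+(\la-\ii)\,,&\Im\la\geq1/2\,,\\
\rho\,m_+(\la)+\rho\,m_-(\la)+w(\la)\,,&|\Im\la|\le1/2\,,\\
\rho\,m_-(\la)+1/m_-(\la+\ii)\,,&\Im\la\le-1/2
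\end{cases}
\end{equation}
is the polynomial defined by \eqref{eq:newton}.
\end{propn}

\begin{proof}
For $\la=\mu\pm\ii/2$ with $\mu\in\BR$, the identities \eqref{eq:factor} say that
\[
1/m_\pm(\la\mp\ii)=w(\la)\big(1+X(\mu)\big)\,,\qquad\rho\,m_\mp(\la)=w(\la)X(\mu)\,.
\]
The three expressions therefore agree on the boundary lines, and $t$ is entire. Since $v_\pm\to1$, we have
$t(\la)/\la^N\to1$ at infinity. By Liouville's theorem $t$ is a monic polynomial of degree $N$. As
$\la\to+\ii\infty$, the first line of \eqref{eq:glue} gives
\[
\log\frac{t(\la)}{\vt(\la)}=\int_\BR\frac{d\mu}{2\pi\ii}
\Big[\frac{1}{\mu+\ii/2-\la}-\frac{1}{\mu-\ii/2-\la}\Big]L(\mu)+O(\la^{-2N})\,.
\]
Because $\mu^NL$ is integrable, we may expand in $1/\la$ up to an error $o(\la^{-N})$. Comparing
coefficients yields \eqref{eq:newton}.
\end{proof}

The case $k=1$ of \eqref{eq:newton} gives $\sum_j\tau_j=0$, so $t$ has the form \eqref{eq:t}.

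\subsection{Floquet Solutions and Their Monodromy}

The definition \eqref{eq:vQ} implies $Q^\pm(\la\pm\ii)/Q^\pm(\la)=(\mp\ii\La)^Nm_\pm(\la)$, which is
$O(\la^{-N})$. For $|\Im\la|<1/2$ the series
\begin{equation}\label{eq:F}
F(\la,x)=e^{\ii\la x}+\sum_\pm\sum_{n\geq1}\frac{Q^\pm(\la\pm\ii n)}{Q^\pm(\la)}\,e^{\ii(\la\pm\ii n)x}
\end{equation}
therefore converges locally uniformly in both variables.

\begin{propn}\label{prop:floquet}
We have $\CD F=w(\la)\,e^{\ii\la x}$ and $MF=e^{-2\pi\la}F$.
\end{propn}

\begin{proof}
Write $F=\sum c(\kappa)e^{\ii\kappa x}$, with $\kappa\in\la+\ii\BZ$. The coefficient of $e^{\ii\kappa x}$
in $\CD F$ is
\[
t(\kappa)c(\kappa)-\La^N\big(\ii^Nc(\kappa+\ii)+\ii^{-N}c(\kappa-\ii)\big)\,.
\]
For $\kappa=\la\pm\ii n$ with $n\geq1$, this equals $c(\kappa)$ times
$t(\kappa)-\rho\,m_\pm(\kappa)-1/m_\pm(\kappa\mp\ii)$, which vanishes by \eqref{eq:glue}. For $\kappa=\la$
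it equals $t(\la)-\rho\,m_+(\la)-\rho\,m_-(\la)=w(\la)$. The second claim holds term by term.
\end{proof}

The zeros of $w$ are those of $\vt$. Thus $F_j=F(\de_j,\cdot\,)$ is a non-zero solution of the oper equation
with monodromy $\Sigma_j=e^{-2\pi\de_j}$. If $\de_j$ is a zero of order $p$, then $\pa_\la^{p-1}F$ at
$\la=\de_j$ is a solution too. Differentiating $MF=e^{-2\pi\la}F$ shows that $(M-\Sigma_j)^{p-1}$ maps it to
a non-zero multiple of $F_j$, so $\Sigma_j$ has multiplicity at least $p$. Distinct points of the strip give
distinct eigenvalues, and the orders $p$ add up to $N$. This proves (b).

\subsection{Eigenvalues of the Connection Matrix}

To evaluate \eqref{eq:ratio} we need the following form of Laplace's method.

\begin{lem}\label{lem:growth}
Let $s_0,b_1,\dots,b_N\in\BC$ with $\sum_kb_k=0$, and let $a_n\to1$. Then, as $r\to+\infty$,
\[
\sum_{n\geq0}\frac{a_n\,(r/N)^{N(s_0+n)}}{\prod_k\Gamma(1+s_0+n+b_k)}\sim C_N\,r^{-(N-1)/2}e^r\,,
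\qquad C_N=(2\pi)^{(1-N)/2}N^{N/2-1}\,.
\]
\end{lem}
The proof is in Appendix~\ref{app:growth}.

On the ray $\vf=-N$ at the puncture $\pm$ we have $y_\pm=re^{\pm\pi\ii}$ and
$g_0^\pm=(-1)^Nr^{-(N-1)/2}e^r$. With $\kappa=\de_j\pm\ii n$ and $s=n\mp\ii\de_j$, the definition
\eqref{eq:vQ} gives on this ray
\[
Q^\pm(\kappa)\,e^{\ii\kappa x}=\frac{v_\pm(\kappa)\,(r/N)^{Ns}}{\prod_k\Gamma(1+s\pm\ii\de_k)}\,.
\]
Lemma~\ref{lem:growth} therefore applies to the half of the series \eqref{eq:F} with the sign $\pm$. The
other half is bounded by a power of $r$. Hence $\ell_\pm(F_j)=(-1)^NC_N/Q^\pm(\de_j)$, and \eqref{eq:ratio}
becomes
\[
\SE F_j=\frac{Q^+(\de_j)}{Q^-(\de_j)}\,F_j=\zeta_jF_j\,.
\]

\begin{rem}
This computation used only $v_\pm\to1$ and $\sum_k\de_k=0$. It applies equally to the Floquet series
$F_j^{(0)}$, $F_j^{(\infty)}$ that \cite[Proposition 4]{BRT} builds from Gutzwiller's determinants for a given
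$t$, and shows that $\SE F_j^{(\infty)}=F_j^{(0)}$.
\end{rem}

\subsection{The Yang-Yang Function as Generating Function}\label{sec:YY}

Consider a holomorphic family of solutions, and let $d$ denote a variation of $(\bde,\rho)$. The bound
$L=O(\mu^{-2N})$ is locally uniform in the parameters, so we may differentiate under the integral sign. We
have $d\Li_2(-X)=-L\,d\log X$ and $d\log X=K*dL-d\log\Theta$. Since $K$ is even,
\[
d\int_\BR\Big[\frac12L\,(K*L)+\Li_2(-X)\Big]d\mu=\int_\BR L\,\big(K*dL-d\log X\big)\,d\mu
=\int_\BR L\;d\log\Theta\;d\mu\,.
\]
Now $-\pa_{\de_j}\log\Theta=(\mu-\de_j-\ii/2)^{-1}+(\mu-\de_j+\ii/2)^{-1}$. Comparison with \eqref{eq:vQ} gives
\[
\frac{\pa\CY}{\pa\de_j}=-2\ii N\de_j\log\La+\sum_k\log\frac{\Gamma(1+\ii(\de_j-\de_k))}{\Gamma(1-\ii(\de_j-\de_k))}
+\log\frac{v_+(\de_j)}{v_-(\de_j)}=\log\zeta_j\,.
\]
Likewise $\pa\log\Theta/\pa\log\rho=-1$, and \eqref{eq:newton} with $k=2$ gives
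\[
\ii\,\frac{\pa\CY}{\pa\log\rho}=\frac12\sum_j\de_j^2+\int_\BR\frac{d\mu}{2\pi}\,L=\frac12\sum_j\tau_j^2=-E_2\,.
\]
This proves \eqref{eq:gradient}. Setting $2\pi\ii\eta_j=\log\zeta_j$ and $\de_j=-\ii\si_j$, we obtain
$\pa\CS/\pa\si_j=2\pi\eta_j$, which completes the proof of (c).

\section{Connection Matrix and Quantization Conditions}\label{sec:ALC}

It remains to prove part (d). Let $\La>0$, so that $\vf=\Im x/\pi$ at both punctures.

\subsection{Fourier Transform of the Subdominant Solution}

The precise decay \eqref{eq:decay} comes from the following saddle point estimate.

\begin{lem}\label{lem:fourier}
Let $\psi$ be entire, let $c>0$, and suppose that
\[
\big|\psi\big(N(u+\ii\phi)\big)\big|\le C\exp\big(-c\cosh u\cos\phi-\tfrac{N-1}{2}|u|\big)
\qquad\text{for }u\in\BR\,,\ |\phi|\le\pi\,.
\]
Then $q(\la)=\int_\BR\psi(x)e^{-\ii\la x}dx$ is entire and satisfies \eqref{eq:decay}.
\end{lem}
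The proof is in Appendix~\ref{app:fourier}.

\begin{propn}\label{prop:ALC}
An admissible $q$ exists if and only if $\SE$ is scalar. It is then unique up to a constant factor.
\end{propn}

\begin{proof}
If $\SE$ is scalar, then $\psi=\chi^-$ is proportional to $\chi^+$ by \eqref{eq:E}. By Lemma~\ref{lem:chi} it
satisfies the hypothesis of Lemma~\ref{lem:fourier} with $c=2N\La$. Integration by parts turns \eqref{eq:oper}
into \eqref{eq:baxter}, so the Fourier transform of $\psi$ is admissible.

Conversely, let $q$ be admissible and put $\psi(x)=\int_\BR q(\la)e^{\ii\la x}d\la\not\equiv0$. By
\eqref{eq:decay}, $\psi$ is holomorphic for $|\vf|<N/2$ and bounded on each horizontal line of this strip.
Shifting the contour by $\pm\ii$ shows that $\CD\psi=0$. Expand $\psi$ in the basis $Y^\pm_{k,n}$ with
$k=-\lfloor N/2\rfloor$, for which $I_k\supset(-N/2,N/2)$. By \eqref{eq:size}, each $g_n^\pm$ with $0<n<N$
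grows exponentially on some non-integer ray with $|\vf|<N/2$. By (i) its coefficient must vanish. Thus
$\psi$ is a multiple of $Y^\pm_{k,0}=\chi^\pm$ for both signs. This determines $q$ up to a factor, and $\SE$
is scalar by \eqref{eq:E}.
\end{proof}

\subsection{Reality of the Spectrum}

The statement (SoV) concerns real polynomials, whereas (d) ranges over all opers. The next lemma shows that
this makes no difference.

\begin{lem}\label{lem:real}
If $t$ has an admissible solution $q$, then $t$ is real.
\end{lem}

\begin{proof}
The function $q^*(\la)=\overline{q(\bar\la)}$ solves \eqref{eq:baxter} for the conjugate polynomial $t^*$.
Suppose that $t\neq t^*$. On $\BR$, the function $\Im t$ is a non-zero real polynomial of degree at most $N-2$.
Let $W$ be a product of $N-2$ factors, consisting of $\sinh\pi(\la-a)$ for each real zero $a$ of $\Im t$,
counted with multiplicity, and of $\cosh\pi\la$ for the rest. Then $W\Im t$ has constant sign on $\BR$, and
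$W(\la\pm\ii)=(-1)^NW(\la)$. The two Baxter equations give
\[
\int_\BR(t-t^*)\,qq^*W\,d\la=\La^N\sum_\pm\int_\BR
\big[\ii^{\pm N}q(\la\pm\ii)q^*(\la)-\ii^{\mp N}q(\la)q^*(\la\mp\ii)\big]W(\la)\,d\la\,.
\]
By \eqref{eq:decay} all integrands decay exponentially in horizontal strips. The shift $\la\to\la\mp\ii$ in the
first term of the bracket cancels the second. Hence $\int_\BR|q|^2\,W\Im t\,d\la=0$, a contradiction.
\end{proof}

Proposition~\ref{prop:ALC}, Lemma~\ref{lem:real} and (SoV) together prove (d), and with it the theorem.

\appendix

\section{Three Estimates}

\subsection{Proof of Lemma~\ref{lem:chi}}\label{app:chi}

Write $y=y_\pm$ and $\psi=y^{-(N-1)/2}f(y)$. At either puncture, \eqref{eq:oper} becomes
\[
f^{(N)}-(-1)^Nf=\sum_{m=0}^{N-2}r_m(y)f^{(m)}\,,
\]
where the $r_m$ are polynomials in $1/y$ and are $O(y^{-2})$. Indeed, $y^{-N}(y\pa_y)^N$ begins with
$\pa_y^N+\binom N2y^{-1}\pa_y^{N-1}$, and the prefactor of $f$ removes the second term. The vector
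$h=e^y(f,f',\dots,f^{(N-1)})$ thus satisfies $h'=(B+R(y))h$ with $R=O(y^{-2})$. The constant matrix $B$ has the
simple eigenvalues $1-e^{2\pi\ii m/N}$ and annihilates $h_0=(1,-1,1,\dots)$.

For $|\gamma|\le\pi/N$, the matrix $e^{-uB}$ is bounded on the ray $\arg u=\gamma$. Consider the Volterra equation
\[
h(y)=h_0-\int_0^{e^{\ii\gamma}\infty}e^{-uB}R(y+u)\,h(y+u)\,du\,.
\]
For $|\arg y-\gamma|\le\pi-\ep$ and $|y|\geq\ep$ we have $\int\|R(y+u)\|\,|du|\le C_\ep/|y|$. The $n$-th term of the
iteration is therefore bounded by a constant times $(C'_\ep/|y|)^n/n!$. This gives a holomorphic solution
$h=h_0+O(1/y)$ of the differential system in that sector.

All these sectors contain the positive axis when $\ep$ is small. By variation of constants, any solution tending to
$h_0$ along that axis satisfies the Volterra equation with $\gamma=0$, whose bounded solution is unique. So the
solutions for different $\gamma$ coincide. Their sectors exhaust $|\arg y|<\pi+\pi/N$, that is, $|\vf|<N+1$.
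Multiplying $\psi$ by $(\mp\ii)^{N+1}$ gives $\chi^\pm$. \qed

\subsection{Proof of Lemma~\ref{lem:growth}}\label{app:growth}

Put $\beta=Ns_0+(N+1)/2$. By Stirling's formula and $\sum_kb_k=0$, the $n$-th term of the series is
\[
NC_N\,r^{-(N-1)/2}\,(1+\ep_n)\,\frac{r^{Nn+\beta-1}}{\Gamma(Nn+\beta)}
\]
for large $n$, where $\ep_n\to0$ does not depend on $r$. Finitely many terms do not affect the claim. Hankel's
formula, with a contour $H$ enclosing the unit disc and the negative axis, gives the classical Mittag-Leffler
asymptotics
\[
\sum_{n\geq0}\frac{r^{Nn+\beta-1}}{\Gamma(Nn+\beta)}=\int_H\frac{dp}{2\pi\ii}\,\frac{e^{rp}p^{-\beta}}{1-p^{-N}}
=\frac{e^r}{N}+O(e^{\theta r})\qquad\text{for some }\theta<1\,.
\]
Here we moved $H$ to the left across the pole $p=1$. Since $|\Gamma(Nn+\beta)|\sim\Gamma(Nn+\Re\beta)$, the same
formula with $\Re\beta$ in place of $\beta$ shows that the sum of the absolute values is $O(e^r)$. The errors
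$\ep_n$ therefore contribute $o(e^r)$. \qed

\subsection{Proof of Lemma~\ref{lem:fourier}}\label{app:fourier}

The function $q$ is entire because $\psi$ decays doubly exponentially on $\BR$. Let $\Im\la$ be bounded, let
$\omega=N|\Re\la|$ be large, and put $\nu=N|\Im\la|-(N-1)/2$. Move the contour to $x=N(u+\ii\phi(u))$, where
\[
\phi=-\operatorname{sgn}(\Re\la)\Big(\frac\pi2-\ep\Big)\,,\qquad\ep=\frac{r-1}{r+1}\,,\qquad
r=\frac{c\cosh u}{\omega}\,.
\]
This is allowed because $|\phi|<\pi$ and $|\phi|\to\pi/2-1$ at both ends. On the new contour $|dx|\le2N\,du$ and
\[
\big|\psi(x)e^{-\ii\la x}\big|\le C'e^{-\pi\omega/2}\,(\omega r)^\nu\,e^{\omega(\ep-r\sin\ep)}\,.
\]
From $|\ep-\sin\ep|\le|\ep|^3/6$ and $\ep^2\le(r-1)\ep$ we get
\[
\ep-r\sin\ep=(\ep-\sin\ep)-(r-1)\sin\ep\le\Big(\frac16-\frac56\Big)(r-1)\ep=-\frac23\,\frac{(r-1)^2}{r+1}\,.
\]
The region $r\le1/2$ has length $O(\log\omega)$ in $u$, and $r\geq c/\omega$ there. Its contribution to
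$\int r^\nu e^{\omega(\ep-r\sin\ep)}du$ is exponentially small. For $r\geq1/2$ we have $|du|\le2\,|dr|/r$, and the
Gaussian peak at $r=1$ contributes $O(\omega^{-1/2})$. Altogether $q(\la)=O(e^{-\pi\omega/2}\omega^{\nu-1/2})$,
which is \eqref{eq:decay}. \qed

\end{document}
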